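\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist,tabularx,booktabs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Result}{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ps}{\mathbf{p}^{\#}}
\newcommand{\vs}{\mathbf{v}^{\#}}

\title[A direct proof for strict singular characteristics]
{A direct proof of existence and stability of strict singular characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannarsa, Cheng, Hong and Wang proved the existence and stability of strict
singular characteristics for a semiconcave function with arbitrary modulus and
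a strictly convex Hamiltonian on a closed manifold. We give a short proof of
their theorem, in full generality, by integrating one pointwise inequality. The
proof uses no Lagrangian, weak convergence, lower semicontinuity theorem or
measurable selection.

The argument computes the right derivative of the limiting curve at every time,
so it also identifies these curves with broken characteristics. For a linear
modulus, we show that the right derivative is right continuous along every
strict singular characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of
Cannarsa, Cheng, Hong and Wang \cite{CCHW}, on which their theory of singular
characteristics rests.

Throughout, $M$ is a closed connected smooth manifold with a fixed Riemannian
metric. As in \cite{CCHW}, a \emph{Hamiltonian} is a function $H:T^*M\to\R$ with
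three properties:
\begin{enumerate}[(H1)]
\item local Lipschitz continuity;
\item existence and continuity on $T^*M$ of the fiber derivative $H_p$;
\item strict convexity and uniform superlinearity in $p$.
\end{enumerate}

\subsection{Strict singular characteristics for a pair $(\phi,H)$}

Let $\phi$ be semiconcave on $M$, with any modulus. The strictly convex function
$H(x,\cdot)$ has exactly one minimizer on the compact convex set $D^+\phi(x)$.
We write
\[
\ps_{\phi,H}(x)=\arg\min\{H(x,p):p\in D^+\phi(x)\},\qquad
\vs_{\phi,H}(x)=H_p(x,\ps_{\phi,H}(x)),
\]
and drop the subscripts when the pair is $(\phi,H)$. A \emph{strict singular
characteristic} for this pair is a locally absolutely continuous curve with
\begin{equation}\label{SC}\tag{SC}
\dot\gamma(t)=\vs(\gamma(t))\qquad\text{for a.e. }t.
\end{equation}
These are the maximal slope curves of \cite{CCHW} (Remark \ref{rem:msc}). In
general the field $\vs$ is discontinuous, and the right-hand side of the
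associated inclusion
\begin{equation}\label{DI}\tag{DI}
\dot\gamma(t)\in H_p\big(\gamma(t),D^+\phi(\gamma(t))\big)
\qquad\text{for a.e. }t
\end{equation}
is not convex. The usual closure theorem for differential inclusions therefore
yields only the convexified inclusion, whose solutions are the generalized
characteristics of Albano and Cannarsa \cite{AC}. The following statement,
which is Main Result 1 of \cite{CCHW} together with the last assertion of
\cite[Theorem 3.7]{CCHW}, says that no convex hull is needed.

\begin{Result}\label{res1}
\hfill
\begin{enumerate}[(1)]
\item (Existence) Let $\phi$ be semiconcave, $H$ a Hamiltonian and $x\in M$.
Then \eqref{SC} has a Lipschitz solution $\gamma:\R\to M$ with $\gamma(0)=x$.
(Theorem \ref{thm:existence})
\item (Stability) Let $\gamma_k:\R\to M$ be strict singular characteristics for
pairs $(\phi_k,H_k)$, where the $\phi_k$ are semiconcave with a common modulus
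and the $H_k$ are Hamiltonians. Assume that $\phi_k\to\phi$ uniformly, and that
$H_k\to H$ and $\gamma_k\to\gamma$ uniformly on compact sets, with $H$ a
Hamiltonian. Then $\gamma$ solves \eqref{SC} for $(\phi,H)$, and along a
subsequence $\ps_{\phi_k,H_k}(\gamma_k(t))\to\ps_{\phi,H}(\gamma(t))$ for
a.e.\ $t$. (Theorem \ref{thm:stability})
\end{enumerate}
\end{Result}

The idea is as follows. Fix a point $x=\gamma(t)$ of the limiting curve, and
put $\bar p=\ps(x)$ and $\bar v=\vs(x)$. In a chart, consider the tilted
function $\phi-\langle\bar p,\cdot\rangle$. Motion with momentum
$p\in D^+\phi(x)$ increases it at the rate
\begin{equation}\label{eq:idea}
\langle p-\bar p,H_p(x,p)\rangle\geqslant H(x,p)-H(x,\bar p),
\end{equation}
which is positive unless $p=\bar p$. But $\bar p$ is a supergradient, so the
tilted function cannot rise above its value at $x$ to first order. Hence, just
after time $t$, the approximating curves have velocity close to $\bar v$ most
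of the time. Proposition \ref{pro:key} makes this precise, and both parts of
Main Result \ref{res1} follow from it.

\subsection{Broken characteristics}

A \emph{broken characteristic} \cite{Str} is a Lipschitz curve with
\begin{equation}\label{BC}\tag{BC}
\dot\gamma^+(t)=\vs(\gamma(t))\qquad\text{for every }t.
\end{equation}
Since the argument above works at every time, it produces such curves directly.
We thus recover Main Result 2 of \cite{CCHW} as well.

\begin{Result}\label{res2}
Let $\phi$ be semiconcave, $H$ a Hamiltonian and $\gamma:\R\to M$ any solution
of \eqref{SC}.
\begin{enumerate}[(1)]
\item The curve $\gamma$ satisfies \eqref{BC}. (Theorem \ref{thm:broken})
\item For every $t$, the normalized occupation measures of
$(\gamma,\dot\gamma^+)$ and $(\gamma,\ps(\gamma))$ over $[t,t+h]$ converge
weakly, as $h\to0^+$, to the Dirac masses at their values at time $t$.
(Theorem \ref{thm:broken})
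\item If $\phi$ has a linear modulus, then $\dot\gamma^+$ is right continuous.
(Theorem \ref{thm:energy})
\end{enumerate}
\end{Result}

Item (3) is stronger than its counterpart in \cite{CCHW}, which assumes that
$H$ is Tonelli and provides one such curve through each point. The results of
\cite{CCHW} on the intrinsic construction, propagation of singularities and
mass transport are not treated here.

\subsection{Earlier proofs}

The proof in \cite{CCHW} rewrites \eqref{SC} as an energy dissipation identity
involving the Lagrangian, and passes to the limit in that identity. It relies on
Legendre duality, the measurable maximum theorem, weak convergence of the
velocities, a lower semicontinuity theorem for the action (with varying
Lagrangians), and Fatou's lemma for the minimal energy. Separate arguments then
give \eqref{BC} and the convergence of occupation measures. The recent survey of
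Cheng and Hong \cite{CH} presents the theory in the same formalism. For the
energy dissipation method in abstract doubly nonlinear equations, see Mielke,
Rossi and Savar\'e \cite{MRS}. In the proof below, all the tools just listed are
replaced by \eqref{eq:idea} and the compactness of $D^+\phi(x)$.

The closest predecessor of our argument is due to Khanin and Sobolevski
\cite[Section 3]{KS}, who constructed broken characteristics for viscosity
solutions by vanishing viscosity. Cannarsa and Cheng \cite[Appendix A]{CC}
adapted it to stationary equations. The idea of differentiating a tilted
function along approximate trajectories comes from \cite{KS}. There the tilt is
the momentum of a hypothetical wrong velocity, which is then excluded by
studying the face of the superdifferential exposed in that direction. We tilt by
the minimal energy momentum instead. One inequality then excludes all wrong
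velocities at once, no faces occur, and the approximating data may be nonsmooth.

Obtaining characteristics by mollification is the method of Yu \cite{Yu} and
Cannarsa and Yu \cite{CY}, and it is also used in \cite{CCHW}. The use of a
chain rule to force strong convergence of velocities in a nonconvex inclusion
appears in the work of Bressan, Cellina and Colombo \cite{BCC}.

\medskip

Section 2 contains three standard lemmas, with proofs. In Section 3 we prove the
basic estimate, then stability, then existence. Section 4 treats Main Result
\ref{res2} and is not needed for Main Result \ref{res1}.

\section{Preliminaries}

\begin{table}[h]
\caption{Notation}
\begin{tabularx}{\textwidth}{p{0.2\textwidth}X}
\toprule
$D^+\phi(x)$ & superdifferential of $\phi$ at $x$\\
$\ps(x)$, $\vs(x)$ & momentum of least energy in $D^+\phi(x)$, and its velocity\\
$H_{k,p}$ & fiber derivative of $H_k$\\
$\dot\gamma^+$ & right derivative of $\gamma$\\
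$|\cdot|_x$, $|\cdot|$ & Riemannian norm at $x$, Euclidean norm in a chart\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Semiconcave functions in coordinates}

A \emph{modulus} is a nondecreasing upper semicontinuous function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0^+)=0$. It is \emph{linear} if
$\omega(r)=Cr$. A function $\phi:M\to\R$ is \emph{$\omega$-semiconcave} if
\begin{equation}\label{eq:sc}
(1-\theta)\phi(\xi(0))+\theta\phi(\xi(1))-\phi(\xi(\theta))
\leqslant\theta(1-\theta)\,r\,\omega(r),\qquad\theta\in[0,1],
\end{equation}
for every minimizing geodesic $\xi:[0,1]\to M$, where $r$ is the length of
$\xi$. A covector $p$ belongs to $D^+\phi(x)$ if, in a chart,
\begin{equation}\label{eq:super}
\phi(z)\leqslant\phi(x)+\langle p,z-x\rangle+o(|z-x|)\qquad\text{as }z\to x.
\end{equation}
We quote only one fact about semiconcave functions: such a function is
Lipschitz, and each $D^+\phi(x)$ is nonempty, compact and convex. See
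\cite[Chapters 2 and 3]{CS}, and \cite[Chapter 10]{Vil} for manifolds.

Fix $r_0>0$ smaller than the injectivity radius. A \emph{coordinate ball} is a
subset of $M$ of diameter less than $r_0$, identified with an open ball
$B\subset\R^n$ by a chart defined near its closure. For $R>0$ and a modulus
$\sigma$, let $\mathcal S(B,R,\sigma)$ be the set of Lipschitz functions $u$ on
$B$ such that
\begin{equation}\label{eq:S}
|p|\leqslant R,\qquad
u(z)\leqslant u(y)+\langle p,z-y\rangle+|z-y|\,\sigma(|z-y|)
\end{equation}
for all $y,z\in B$ and $p\in D^+u(y)$.

\begin{Lem}\label{lem:chart}
On a coordinate ball $B$, a uniformly bounded family of $\omega$-semiconcave
functions on $M$ lies in a single class $\mathcal S(B,R,\sigma)$. If $\omega$ is
linear, $\sigma$ can be taken linear.
\end{Lem}

\begin{proof}
Let $\phi$ be in the family, $p\in D^+\phi(y)$ and $|w|_y\leqslant r_0$. Apply
\eqref{eq:sc} to $\xi(\theta)=\exp_y(\theta w)$, divide by $\theta$ and let
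$\theta\to0^+$. This gives
\[
\phi(\exp_yw)\leqslant\phi(y)+\langle p,w\rangle+|w|_y\,\omega(|w|_y).
\]
Letting $w$ range over $|w|_y=r_0$, we get
$|p|_y\leqslant2\|\phi\|_\infty/r_0+\omega(r_0)$, which provides $R$. For
$y,z\in B$ take $w=\exp_y^{-1}z$. By Taylor's formula,
$|w-(z-y)|\leqslant c|z-y|^2$ and $|w|_y\leqslant c|z-y|$, where $c$ depends
only on the chart. So \eqref{eq:S} holds with $\sigma(r)=c\,\omega(cr)+cRr$.
\end{proof}

\subsection{Chain rule and passage to the limit}

\begin{Lem}\label{lem:chain}
Let $u$ be Lipschitz and $\gamma$ absolutely continuous. Then, for a.e.\ $s$,
\[
(u\circ\gamma)'(s)=\langle p,\dot\gamma(s)\rangle
\qquad\text{for all }p\in D^+u(\gamma(s)).
\]
\end{Lem}

\begin{proof}
Let $\gamma$ and $u\circ\gamma$ be differentiable at $s$. By \eqref{eq:super},
$u(\gamma(s+h))-u(\gamma(s))\leqslant h\langle p,\dot\gamma(s)\rangle+o(|h|)$.
Divide by $h$ and let $h\to0$ from each side.
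\end{proof}

Both stability and existence lead to the following local situation.
\begin{enumerate}
\item[(A)] $B$ is a coordinate ball and $\phi$ is semiconcave on $M$. Functions
$\phi_k\in\mathcal S(B,R,\sigma)$ converge to $\phi$ uniformly on $B$, and
Hamiltonians $H_k$ converge to a Hamiltonian $H$ uniformly on compact subsets of
$T^*M$.
\end{enumerate}

\begin{Lem}\label{lem:closed}
Assume {\rm(A)}.
\begin{enumerate}[\rm(1)]
\item There is $\Lambda>0$ such that $|H_{k,p}(y,p)|\leqslant\Lambda$ for all
$k$, all $y\in B$ and all $|p|\leqslant R$.
\item If $y_k\to x\in B$, $p_k\in D^+\phi_k(y_k)$ and $p_k\to p$, possibly only
along a subsequence, then $p\in D^+\phi(x)$ and $H_{k,p}(y_k,p_k)\to H_p(x,p)$
along that subsequence.
\end{enumerate}
\end{Lem}

\begin{proof}
For $q\in\R^n$ and $\theta>0$, convexity gives
\[
\langle q,H_{k,p}(y,p)\rangle\leqslant\frac{H_k(y,p+\theta q)-H_k(y,p)}{\theta}.
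\]
Taking $\theta=|q|=1$ proves (1). For (2), evaluate at $(y_k,p_k)$, let
$k\to\infty$ and then let $\theta\to0^+$. We obtain
$\limsup_k\langle q,H_{k,p}(y_k,p_k)\rangle\leqslant\langle q,H_p(x,p)\rangle$,
and the same holds for $-q$. Hence $H_{k,p}(y_k,p_k)\to H_p(x,p)$. Letting
$k\to\infty$ in \eqref{eq:S}, written for $\phi_k$, $y_k$ and $p_k$, shows that
$p\in D^+\phi(x)$.
\end{proof}

\section{Stability and existence of strict singular characteristics}

\subsection{The basic estimate}

\begin{Pro}\label{pro:key}
Assume {\rm(A)}. Let $\gamma_k:[a,b]\to B$ be absolutely continuous solutions of
\eqref{DI} for $(\phi_k,H_k)$, converging uniformly to $\gamma:[a,b]\to B$. Then
$\gamma$ is Lipschitz and, for every $t\in[a,b)$,
\begin{equation}\label{eq:key}
\limsup_{k\to\infty}\int_t^{t+h}\big|\dot\gamma_k(s)-\vs(\gamma(t))\big|\,ds=o(h)
\qquad\text{as }h\to0^+.
\end{equation}
In particular, $\dot\gamma^+(t)=\vs(\gamma(t))$ for every $t\in[a,b)$.
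\end{Pro}

\begin{proof}
By Lemma \ref{lem:closed} (1), the curves $\gamma_k$, and hence $\gamma$, are
$\Lambda$-Lipschitz. Fix $t\in[a,b)$ and $\varepsilon>0$, and put $x=\gamma(t)$,
$\bar p=\ps(x)$, $\bar v=\vs(x)$. Since $H(x,\cdot)$ is convex and $\bar p$ is
its only minimizer on $D^+\phi(x)$,
\[
\langle p-\bar p,H_p(x,p)\rangle\geqslant H(x,p)-H(x,\bar p)>0
\qquad\text{for }p\in D^+\phi(x)\setminus\{\bar p\}.
\]
Thus the left-hand side is nonnegative on $D^+\phi(x)$, and it is bounded away
from zero on the compact subset where $|H_p(x,p)-\bar v|\geqslant\varepsilon$.
So there is $C>0$ such that
\begin{equation}\label{eq:pointwise}
|v-\bar v|<\varepsilon+C\langle p-\bar p,v\rangle
\end{equation}
whenever $p\in D^+\phi(x)$ and $v=H_p(x,p)$.

There is then $N\in\N$ such that \eqref{eq:pointwise} holds, with the same $C$,
whenever
\[
k\geqslant N,\qquad|y-x|\leqslant1/N,\qquad p\in D^+\phi_k(y),\qquad
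v=H_{k,p}(y,p).
\]
Otherwise, choose a counterexample for each $N$. Since $|p|\leqslant R$, Lemma
\ref{lem:closed} (2) gives a limit pair $p\in D^+\phi(x)$, $v=H_p(x,p)$, and
this pair violates the strict inequality \eqref{eq:pointwise}.

Let $h>0$ satisfy $t+h\leqslant b$ and $\Lambda h<1/N$. For large $k$, the arc
$\gamma_k([t,t+h])$ lies within distance $1/N$ of $x$. By \eqref{DI},
\eqref{eq:pointwise} and Lemma \ref{lem:chain},
\[
|\dot\gamma_k(s)-\bar v|\leqslant\varepsilon
+C\frac{d}{ds}\Big(\phi_k(\gamma_k(s))-\langle\bar p,\gamma_k(s)\rangle\Big)
\qquad\text{for a.e. }s\in[t,t+h].
\]
Integrating and letting $k\to\infty$, we obtain
\[
\limsup_{k\to\infty}\int_t^{t+h}|\dot\gamma_k-\bar v|\,ds
\leqslant\varepsilon h
+C\Big(\phi(\gamma(t+h))-\phi(x)-\langle\bar p,\gamma(t+h)-x\rangle\Big).
\]
The last term is at most $o(h)$, because $\bar p\in D^+\phi(x)$ and
$|\gamma(t+h)-x|\leqslant\Lambda h$. Divide by $h$, let $h\to0^+$ and then let
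$\varepsilon\to0^+$ to get \eqref{eq:key}. Finally,
\[
|\gamma(t+h)-\gamma(t)-h\bar v|
=\lim_{k\to\infty}\Big|\int_t^{t+h}(\dot\gamma_k-\bar v)\,ds\Big|=o(h).\qedhere
\]
\end{proof}

Constant sequences satisfy (A), by Lemma \ref{lem:chart}. Hence every absolutely
continuous solution $\gamma:[a,b]\to B$ of \eqref{DI} for $(\phi,H)$ satisfies
\begin{equation}\label{eq:const}
\int_t^{t+h}\big|\dot\gamma(s)-\vs(\gamma(t))\big|\,ds=o(h)
\qquad\text{for every }t\in[a,b).
\end{equation}

\subsection{Stability}

\begin{The}\label{thm:stability}
Let $\phi_k$ be $\omega$-semiconcave functions converging uniformly on $M$ to
$\phi$, and let Hamiltonians $H_k$ converge to a Hamiltonian $H$ uniformly on
compact sets. Let $\gamma_k:\R\to M$ solve \eqref{SC} for $(\phi_k,H_k)$ and
converge to $\gamma$ uniformly on compact sets. Then $\gamma$ solves \eqref{SC}
for $(\phi,H)$.

In addition, along a subsequence,
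$\ps_{\phi_k,H_k}(\gamma_k(t))\to\ps_{\phi,H}(\gamma(t))$ for a.e.\ $t\in\R$.
\end{The}

\begin{proof}
Inequality \eqref{eq:sc} passes to the limit, so $\phi$ is semiconcave. By Lemma
\ref{lem:chart}, (A) holds on every coordinate ball. Cover $\R$ by the interiors
of countably many intervals $[a,b]$, each mapped by $\gamma$, and so by
$\gamma_k$ for large $k$, into a coordinate ball. Proposition \ref{pro:key}
applies on each of them and proves the first assertion.

For the second, fix such an interval and set
$F(t)=\limsup_k\int_a^t|\dot\gamma_k-\dot\gamma|\,ds$. This function is
nondecreasing and $2\Lambda$-Lipschitz. Adding \eqref{eq:key} and
\eqref{eq:const} gives $F(t+h)-F(t)=o(h)$ for every $t\in[a,b)$, so
$F(b)=F(a)=0$. Thus $\dot\gamma_k\to\dot\gamma$ in $L^1(a,b)$, and along a
diagonal subsequence $\dot\gamma_k(t)\to\dot\gamma(t)$ for a.e.\ $t\in\R$. Take
such a $t$ at which all the curves satisfy their equations. By Lemma
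\ref{lem:closed} (2), each limit point $p$ of the bounded subsequence
$\ps_{\phi_k,H_k}(\gamma_k(t))$ satisfies
\[
H_p(\gamma(t),p)=\dot\gamma(t)=H_p\big(\gamma(t),\ps(\gamma(t))\big).
\]
Strict convexity makes $H_p(\gamma(t),\cdot)$ injective, so $p=\ps(\gamma(t))$.
\end{proof}

\subsection{Existence}

\begin{The}\label{thm:existence}
For every semiconcave $\phi$, every Hamiltonian $H$ and every $x\in M$, equation
\eqref{SC} has a Lipschitz solution $\gamma:\R\to M$ with $\gamma(0)=x$.
\end{The}

\begin{proof}
Choose finitely many coordinate balls, each identified with $B(0,3)$, such that
the concentric balls $B(0,1)$ cover $M$. Work in one with $x\in B(0,1)$. By
Lemma \ref{lem:chart}, $\phi\in\mathcal S(B(0,3),R,\sigma)$ for some $R$ and
$\sigma$. Let $\Lambda>0$ bound $|H_p|$ on $B(0,3)\times\{|p|\leqslant R\}$, and
put $T=1/(2\Lambda)$.

On $B=B(0,2)$ define $\phi_k=\phi*\eta_k$, where $\eta_k$ is a smooth
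probability density supported in $B(0,1/k)$. Then $\phi_k$ is smooth,
$\phi_k\to\phi$ uniformly on $B$, and $D\phi_k=D\phi*\eta_k$. For $y,z\in B$,
write \eqref{eq:S} for $\phi$ at the points $y-\zeta$, $z-\zeta$ with
$p=D\phi(y-\zeta)$, which exists for a.e.\ $\zeta$. Averaging against
$\eta_k(\zeta)$ shows that $\phi_k\in\mathcal S(B,R,\sigma)$. So (A) holds with
$H_k=H$.

By Peano's theorem, the problem
\[
\dot\gamma_k=H_p\big(\gamma_k,D\phi_k(\gamma_k)\big),\qquad\gamma_k(0)=x,
\]
has a $\Lambda$-Lipschitz solution
$\gamma_k:[-T,T]\to\overline{B(x,1/2)}\subset B$. A subsequence converges
uniformly, by the Arzel\`a--Ascoli theorem. By Proposition \ref{pro:key}, its
limit solves \eqref{SC} on $[-T,T]$.

As there are finitely many charts, $T$ and the speed bound can be chosen
independently of $x$. Restarting at the endpoints, forward and backward in time,
and concatenating gives a Lipschitz solution on $\R$.
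\end{proof}

\section{Regularity of strict singular characteristics}

\subsection{Right derivatives and occupation measures}

\begin{The}\label{thm:broken}
Let $\phi$ be semiconcave and $H$ a Hamiltonian. For a locally absolutely
continuous curve $\gamma:\R\to M$, conditions \eqref{DI}, \eqref{SC} and
\eqref{BC} are equivalent. If they hold, then for all $t\in\R$, $f\in C(TM)$ and
$g\in C(T^*M)$,
\begin{align}
\lim_{h\to0^+}\frac1h\int_t^{t+h}f\big(\gamma(s),\dot\gamma^+(s)\big)\,ds
&=f\big(\gamma(t),\dot\gamma^+(t)\big),\label{eq:f}\\
\lim_{h\to0^+}\frac1h\int_t^{t+h}g\big(\gamma(s),\ps(\gamma(s))\big)\,ds
&=g\big(\gamma(t),\ps(\gamma(t))\big).\label{eq:g}
\end{align}
\end{The}

\begin{proof}
Clearly \eqref{BC} implies \eqref{SC}, which implies \eqref{DI}. By
\eqref{eq:const}, \eqref{DI} implies \eqref{BC}.

Let $Q\subset T^*M$ be a compact set containing the graph of $D^+\phi$. The map
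$\mathcal L(y,p)=(y,H_p(y,p))$ is continuous and injective, hence a
homeomorphism from $Q$ onto $\mathcal L(Q)$. Let $f$ be continuous on
$\mathcal L(Q)$, and work in a coordinate ball around $x=\gamma(t)$. For each
$\varepsilon>0$, continuity and boundedness of $f$ give $C>0$ with
\[
|f(y,v)-f(x,\vs(x))|\leqslant\varepsilon+C\big(|y-x|+|v-\vs(x)|\big).
\]
Averaging along $(\gamma,\dot\gamma^+)$ and using \eqref{eq:const} proves
\eqref{eq:f}. The choice $f=g\circ\mathcal L^{-1}$ gives \eqref{eq:g}, including
the measurability of its integrand.
\end{proof}

\begin{Rem}\label{rem:msc}
Let $L$ be the Legendre transform of $H$. In \cite{CCHW}, a maximal slope curve
for a selection $\mathbf p$ of $D^+\phi$ is defined by the identity
\[
\phi(\gamma(t_2))-\phi(\gamma(t_1))
=\int_{t_1}^{t_2}\big\{L(\gamma,\dot\gamma)+H(\gamma,\mathbf p(\gamma))\big\}\,ds
\qquad\text{for all }t_1<t_2.
\]
By Lemma \ref{lem:chain}, this means that Fenchel's inequality is an equality
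for $\mathbf p(\gamma)$ and $\dot\gamma$ almost everywhere, that is,
$\dot\gamma=H_p(\gamma,\mathbf p(\gamma))$ a.e. So Theorem \ref{thm:broken}
recovers the observation of \cite{CCHW} that maximal slope curves and strict
singular characteristics are the same curves.
\end{Rem}

\subsection{Energy along an arbitrary strict singular characteristic}

For a linear modulus, integrating \eqref{eq:idea} leaves an error of order
$h^2$. This controls the growth of the energy.

\begin{The}\label{thm:energy}
Let $\phi$ be semiconcave with linear modulus and let $H$ be a Hamiltonian.
There is $\lambda>0$ such that, for every solution $\gamma:\R\to M$ of
\eqref{SC}, the function
\[
t\mapsto H\big(\gamma(t),\ps(\gamma(t))\big)-\lambda t
\]
is nonincreasing. Both $\ps(\gamma(\cdot))$ and $\dot\gamma^+$ are right
continuous.
\end{The}

\begin{proof}
Cover $M$ by finitely many coordinate balls. By Lemma \ref{lem:chart}, there are
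constants $R,\kappa,\ell,\Lambda>0$ such that on each of these balls $\phi$
satisfies \eqref{eq:S} with $\sigma(r)=\kappa r$, while $H$ is $\ell$-Lipschitz
and $|H_p|\leqslant\Lambda$ for $|p|\leqslant R$. Put
$\lambda=2\kappa\Lambda^2+\ell\Lambda$. The assertions are local in time, so we
work on an open interval that $\gamma$ maps into one ball.

Write $p(t)=\ps(\gamma(t))$ and $e(t)=H(\gamma(t),p(t))$. For $s>t$, convexity
and \eqref{BC} give
\begin{align*}
e(s)-e(t)&\leqslant H(\gamma(s),p(s))-H(\gamma(s),p(t))+\ell\Lambda(s-t)\\
&\leqslant\langle p(s)-p(t),\dot\gamma^+(s)\rangle+\ell\Lambda(s-t).
\end{align*}
By Lemma \ref{lem:chain} and \eqref{eq:S},
\begin{align*}
\int_t^{t+h}(e(s)-e(t))\,ds
&\leqslant\phi(\gamma(t+h))-\phi(\gamma(t))
-\langle p(t),\gamma(t+h)-\gamma(t)\rangle+\tfrac12\ell\Lambda h^2\\
&\leqslant\tfrac12\lambda h^2.
\end{align*}
Thus $G(t)=e(t)-\lambda t$ satisfies $\int_0^hG(t+s)\,ds\leqslant hG(t)$ for
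every $t$. By Fubini's theorem, so does the Lipschitz function
$G_\delta(t)=\frac1\delta\int_0^\delta G(t+s)\,ds$. Expanding in $h$ gives
$G_\delta'(t)\leqslant0$ wherever this derivative exists, so $G_\delta$ is
nonincreasing.

By \eqref{eq:g} with $g=H$, we have $G_\delta(t)\to G(t)$ for every $t$ as
$\delta\to0^+$. Hence $G$ is nonincreasing. Its right limit at $t$ therefore
exists and equals $\lim_\delta G_\delta(t)=G(t)$, so $e$ is right continuous.
By Lemma \ref{lem:closed} (2), applied to constant data, each limit point of
$p(s)$ as $s\to t^+$ lies in $D^+\phi(\gamma(t))$. It has the minimal energy
$e(t)$, so it equals $p(t)$. Thus $p$ is right continuous, and so is
$\dot\gamma^+=H_p(\gamma,p)$.
\end{proof}

\subsection{Concluding remarks}

The proofs of Theorems \ref{thm:stability}, \ref{thm:existence} and
\ref{thm:broken} use only that the Hamiltonians are continuous and strictly
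convex in $p$, with continuous fiber derivative. Superlinearity plays no role in
them, and (H1) enters only in Theorem \ref{thm:energy}. The method compares a
curve with a fixed covector and never compares two curves. It does not address
the question of forward uniqueness for \eqref{SC} raised in \cite{CCHW,CH}.

\end{document}
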